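\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\anew}{\textsf{new}}
\newcommand{\aold}{\textsf{old}}
\newcommand{\acrashed}{\textsf{crashed}}

\title{The Optimal Trade-Off Between Rounds and Calls\\
in Fault-Tolerant Rumor Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many rounds and calls are needed to spread a rumor by push
operations among $n$ nodes, each of which works with constant probability $p$
and is otherwise crashed from the start.

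We give a protocol that informs all working nodes in
$\log_{1+p} n+O(\log\log n)$ rounds with only $n+n/\log n$ calls. In comparison,
the hybrid protocol of Doerr and Fouz has an additive term of order
$\sqrt{\log n}$ even without crashes, and attains it with $O(n\sqrt{\log n})$
calls. Our bounds extend to crashes chosen by an oblivious adversary.

We also prove matching lower bounds for all push protocols in which a call to an
informed node transmits nothing. For every fixed $0<p<1$ and every
$K\le\log_2 n$, the optimal number of rounds with $n+n/2^K$ calls is
$\log_{1+p} n+\Theta(\max\{K,\log\log n\})$.
\end{abstract}

\section{Introduction}

One node of a complete network knows a rumor that all other nodes should learn.
In a \emph{push} protocol, each informed node may call one node per round, while
uninformed nodes stay silent. If the addressees are chosen uniformly at random,
this takes $(1+o(1))(\log n+\ln n)$ rounds and $\Theta(n\log n)$
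calls~\cite{FG85,P87}. Throughout, $\log$ is the binary logarithm. Pull
operations allow considerable savings~\cite{KSSV00,HM14}, but they require
uninformed nodes to be active.

If all nodes work and their labels are known, a binomial tree attains the optimal
$\lceil\log n\rceil$ rounds and $n-1$ calls. The real problem is to stay close to
the optimum when nodes may have crashed. If each node works with probability $p$,
the expected number of informed nodes grows by a factor of at most $1+p$ per
round. The natural benchmarks are therefore $\log_{1+p}n$ rounds and $n$ calls.

In this work, we determine how closely the two benchmarks can be approached at
the same time. An additive $O(\log\log n)$ rounds and $o(n)$ calls suffice. For
constant $p<1$, no number of calls reduces the order of this additive term.

\subsection{The protocol of Doerr and Fouz}

In the \emph{hybrid protocol} of Doerr and Fouz~\cite{DF10}, a caller learns
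whether the addressee already knows the rumor, and transmits only if it does not.
Each node starts at a random position and follows a common cyclic order until it
meets an informed node. It does this $R$ times. For $R\le\sqrt{\ln n}$ and
without crashes, all nodes are informed after
$\log n+(1+\eps)\ln(n)/R+R+h(n)$ rounds with probability $1-o(1)$, where $h$
grows arbitrarily slowly. At most $(R+1)n$ calls are made. Doerr and Fouz also
show that the additive term of their protocol is $\Omega(\sqrt{\log n})$ for
every $R$, and $\Omega(\log n)$ for constant $R$. The conference
version~\cite{DF11} adds that the protocol remains close to optimal under random
crashes, and handles adversarial crashes at the price of a constant factor in the
running time.

Later results are of two kinds. Some retain the optimal leading constant.
Winzen~\cite{W11} gains a constant factor in the term $\ln(n)/R$ by reversing
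directions. Grinshpon and Gurel-Gurevich~\cite{GG17} achieve
$(1+o(1))\log_{1+p}n$ rounds under random crashes, with a final phase in which
every informed node calls a segment of $\sqrt{\log n}$ nodes. They also prove a
lower bound of $\log_{1+p}n-\omega(1)$ for all protocols.

Other results use few calls, but bound the time only up to a constant factor.
Doerr, Doerr, Moran and Moran~\cite{DDMM16} show that a list splitting protocol
of G\k{a}sieniec and Pelc~\cite{GP96}, which makes exactly $n-1$ calls, ends
after $O(\log n)$ rounds with probability $1-o(1)$ for every constant $p>0$. They
extend this to adversarial crashes by a random relabeling. Earlier, Diks and
Pelc~\cite{DP00} had obtained $O(\log n)$ rounds and $O(n)$ messages
deterministically, using an opening phase in which all nodes take part.

\subsection{Our results}

For $\log\log n\le K\le\frac1{20}\log n$, we give a protocol that needs
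\[
\log_{1+p}n+O(K)\ \text{ rounds}\qquad\text{and}\qquad n+n/2^K\ \text{ calls}
\]
(Theorem~\ref{thm:upper}). It has to know a constant lower bound on $p$, but not
$p$ itself. With $K=\lceil\log\log n\rceil$, the additive term of~\cite{DF10}
drops from $\sqrt{\log n}$ to $\log\log n$, and the number of calls drops to
$(1+o(1))n$. Adversarial crashes no longer cost a constant factor
(Corollary~\ref{cor:adv}).

This trade-off is optimal for every constant $p<1$
(Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight}). While the lower bound
of~\cite{DF10} concerns one protocol, ours holds for every protocol in the model
of Section~\ref{sec:protocol}. In particular, $\log_{1+p}n+O(1)$ rounds are
impossible, and every protocol with $n-1$ calls misses the optimal running time
by a constant factor. We also determine the order of the additive term when $p$
tends to~$1$ (Theorem~\ref{thm:rare}).

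The idea of the protocol is as follows. The nodes are divided into blocks. Random
pushing on a sparse subset brings the rumor to the blocks, and list splitting
distributes it inside them. This fails in a small fraction of the blocks. We can
afford an expensive repair for these, but the repair has to be started by many
nodes, since any small set of nodes might be crashed. We therefore make the
repair the default. Every block has \emph{guards}, and each guard starts a repair
unless it has first been told that the block is complete. Crashes can suppress
this notice, but they cannot cause a false one.

Several ingredients are known. List splitting is from the preliminary version
of~\cite{GP96}. Its analysis along a single path and the use of a small table of
permutations follow~\cite{DDMM16}. A random phase followed by a correction phase
appears in~\cite{DF10,GG17,HBSD17}, and restricting the expensive phases to few
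nodes appears in~\cite{HM14}. Our contributions are the guard mechanism and the
lower bounds. The latter use the device, familiar from lower bounds in parallel
computation, of fixing the few inputs that many processors can read.

\subsection{Disclaimers}

\textbf{Headers and labels:} Like the protocols of~\cite{GP96,DDMM16}, ours uses
the labels $0,\dots,n-1$ and attaches $O(\log n)$ bits to the rumor. The hybrid
protocol needs no such header and is simpler. We have not optimized constants,
and our bounds are asymptotic.

\medskip\noindent
\textbf{Other failures:} We only treat nodes that are crashed from the start.
Unlike~\cite{DF10}, we make no claim about crashes during the execution. With
probability $o(1)$, our protocol may stop before all working nodes are informed.

\medskip\noindent
\textbf{Other communication models:} The lower bounds allow arbitrarily long
headers, a global clock and shared randomness. They do use that a call to an
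informed node has no effect on it. We leave open whether they hold when informed
nodes can exchange messages, as they do in~\cite{GG17}.

\section{The Guarded Protocol}
\label{sec:protocol}

The nodes are $0,\dots,n-1$, where $n$ is sufficiently large. Node $0$ is the
\emph{starting node}. (Another starting node can put its label into the header,
so that all labels can be shifted.) An unknown set $F\subseteq\{1,\dots,n-1\}$ is
\emph{crashed}, and the other nodes \emph{work}. Unless stated otherwise, each
node other than $0$ is crashed independently with probability $q=1-p$. We assume
$p\ge p_0$ for a constant $p_0>0$, on which implicit constants may depend.

In each round, every previously informed node may call one node. The calls of a
round are processed in the order of the callers' labels. The caller obtains one
of three answers: \acrashed, \aold\ if the addressee is already informed, and
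\anew\ otherwise. Only in the last case is the addressee affected. It then
receives the rumor and a \emph{header} chosen by the caller. We count all calls,
whatever their answer.

\paragraph{Blocks.}
The protocol has an integer parameter $K$. Put
\[
L=2^K,\qquad D=\lceil 100/p_0\rceil K,\qquad W=bK,
\]
where $b$ is an even constant that is sufficiently large in terms of $p_0$. In
particular, $W\ge7D$. Divide the nodes $1,\dots,n-1$ into
$m=\lfloor(n-1)/L^7\rfloor$ \emph{blocks} with sizes between $L^7$ and $2L^7$.
Each block consists of $D$ \emph{doors}, $D$ \emph{flags}, $L^2$ \emph{guards},
$L^2$ \emph{reserve nodes}, $L^5$ \emph{spreaders}, and the remaining nodes,
called \emph{workers}. Each door and each spreader is assigned to a different
worker of its block as that worker's \emph{companion}. The \emph{body} of a block
consists of its doors, flags, spreaders and workers. Let $\cS$ be the set of all
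spreaders and $\cR$ the set of all reserve nodes. Thus
$|\cS|=mL^5=\Theta(n/L^2)$ and $|\cR|=mL^2=\Theta(n/L^5)$.

The header tells a newly informed node what to do. Where we mention no header, it
is empty, and the addressee does nothing. All random choices are uniform and
independent.

\paragraph{Spreaders.}
The starting node is \emph{activated} in round $0$. Every activated node runs
Algorithm~\ref{alg:spreader}. Only the first working door of a block can be
informed in (S2), so each block has at most one \emph{captain}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Procedure of a node activated in round $t$}
\label{alg:spreader}
(S1) In each of the rounds $t+1,\dots,t+W$, call a random node of $\cS$. If the
answer is \anew, that node is activated.\;
(S2) Choose a random block. From round $t+3W+1$ on, call its doors in order,
stopping at the first working one. If its answer is \anew, it becomes the captain
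of the block.\;
(S3) In round $t+6W$, call a random node among all $mL^2$ guards. If the answer
is \anew, that guard starts a rescue.\;
(S4) In round $t+9W$, call a random node of $\cR$.\;
\end{algorithm}

\paragraph{Captains.}
The procedure \Split\ starts with one node holding a list of nodes. It runs in
\emph{steps} of two rounds. In the first round, every holder of a non-empty list
removes the first entry $v$ and calls it. If the answer is \anew, it hands the
second half of the remaining list (rounded down) to $v$, which is a holder from
the next step on. In the second round, it calls the companion of $v$, if there is
one. After an answer \anew, both resulting lists are at most half as long as the
original one. A captain uses \Split\ twice, as described in
Algorithm~\ref{alg:captain}. Guards informed in (C4) do not start a rescue.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Procedure started by the captain of a block}
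\label{alg:captain}
(C1) [$2D$ rounds] Run $D$ steps of \Split\ on the workers of the block.\;
(C2) [$D$ rounds] Every holder whose list is still non-empty \emph{complains},
that is, it calls all flags of the block.\;
(C3) [$D$ rounds] The captain calls all flags of the block. If at least one
answer is \anew, the block is \emph{certified}.\;
(C4) [$2D$ rounds] If the block is certified, the captain starts $D$ steps of
\Split\ on the guards of the block.\;
\end{algorithm}

\paragraph{Rescues.}
A guard that starts a \emph{rescue} holds the list of all body nodes of its
block. In each of the next $D$ rounds, every holder of a list with at least two
entries calls a random node of $\cR$. If the answer is \anew, it hands over the
second half of its list (rounded down). In the round after that, every holder of
a single entry calls this entry, and the rescue ends. The lists of a rescue are
disjoint and non-empty, so it has at most $2L^7$ holders.

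\medskip
All lists are intervals of fixed lists. Hence a header, consisting of a task, a
block, an interval and a counter, has $O(\log n)$ bits. Every node stops within
$9W$ rounds of being informed.

\subsection{Running Time and Number of Calls}

We first analyze the guarded protocol, then show that no protocol has a better
trade-off, and finally treat very small crash probabilities.

\subsubsection{Upper Bound}

\begin{theorem}
\label{thm:upper}
Let $K$ be an integer with $\log\log n\le K\le\frac1{20}\log n$, and let
$p\in[p_0,1]$. With probability $1-o(1)$, the guarded protocol informs all
working nodes within
\[
\log_{1+p}n+O(K)
\]
rounds and makes at most $n+n/2^K$ calls in total.
\end{theorem}

The smallest admissible $K$ gives the following bounds.

\begin{corollary}
With probability $1-o(1)$, all working nodes can be informed in
$\log_{1+p}n+O(\log\log n)$ rounds with at most $n+n/\log n$ calls.
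\end{corollary}

The crashes need not be random, provided that they do not depend on the random
choices of the protocol.

\begin{corollary}
\label{cor:adv}
For $K$ as in Theorem~\ref{thm:upper}, there is a table of $n^2$ permutations of
$\{1,\dots,n-1\}$ with the following property. Let the starting node choose a
random one, whose index is added to all headers, and run the guarded protocol on
the permuted labels. Then the conclusion of Theorem~\ref{thm:upper} holds for
every fixed $F$ with $p:=1-|F|/(n-1)\ge p_0$.
\end{corollary}

The analysis rests on the fact that a certificate is never wrong.

\begin{fact}
\label{fact:cert}
When a block is certified, all nodes of its body have been called.
\end{fact}

Indeed, a complaint informs all working flags. An answer \anew\ in (C3) thus
shows that nobody complained. So all lists were emptied in (C1), and all workers
and their companions were called. The flags are called in (C3).

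We use the following Chernoff bounds for a sum $X$ of $N$ independent indicator
variables with mean $\mu$. First, $\Pr(X\le\mu/2)\le e^{-\mu/8}$. Second,
$\Pr(X\ge x)\le2^{-x}$ for $x\ge2e\mu$. Third, a deviation of $\delta N$ in a
given direction has probability at most $e^{-2\delta^2N}$. By stochastic
domination, the lower tail bounds also apply to trials whose success probability,
conditional on the past, is bounded from below.

From now on let $\delta=1/\log n$, and note that $\log n\le L\le n^{1/20}$. Call
a block \emph{good} if it has a working door and a working flag, and if \Split,
run in isolation on its workers and on its guards with all of them initially
uninformed, empties all lists within $D$ steps. Otherwise the block is
\emph{bad}. This depends only on which nodes of the block are crashed. We call
$F$ \emph{regular} if
\begin{enumerate}
\item[(F1)] the fraction of working nodes in $\cS$ lies in $[p-\delta,p+\delta]$,
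\item[(F2)] every block has at least $p_0L^2/2$ working guards and at least
$p_0L^2/2$ working reserve nodes,
\item[(F3)] at most $n/L^{15}$ blocks are bad.
\end{enumerate}

\begin{lemma}
\label{lem:regular}
The set $F$ is regular with probability $1-n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Properties (F1) and (F2) follow from the Chernoff bounds, since
$|\cS|=\Omega(n^{9/10})$ and $L^2\ge\log^2n$.

For (F3), fix a worker or guard $u$ and follow the list containing $u$ in an
isolated run of \Split. In each step, its holder calls an entry that was not
called before. With probability $p$ this entry works, and the list is at least
halved. The initial length is at most $2^{7K+1}$. So $u$ is still in a list after
$D$ steps only if at most $7K+1$ of $D$ trials succeed. Since $pD\ge100K$, this
has probability at most $e^{-100K/8}\le L^{-18}$. A block is therefore bad with
probability at most $2e^{-100K}+2L^7L^{-18}\le L^{-9}$, independently of the
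other blocks. The expected number of bad blocks is at most $n/L^{16}$, and (F3)
fails with probability at most $2^{-n/L^{15}}\le2^{-n^{1/4}}$.
\end{proof}

Let $\tau=\lceil\log_{1+p}n\rceil$. An activated node is \emph{early} if it is
activated by round $\tau-W$, and \emph{punctual} if it is activated by round
$\tau+W$. The nodes do not know $\tau$. The next lemma shows that they are
nevertheless sufficiently synchronized.

\begin{lemma}
\label{lem:growth}
Fix a regular $F$. With probability $1-o(1)$, uniformly in $F$ and $p$,
\begin{enumerate}
\item[\textup{(E1)}] there are at most $n/L^{15}$ early nodes, and
\item[\textup{(E2)}] every block, every guard and every reserve node is chosen by
a punctual node in \textup{(S2)}, \textup{(S3)} and \textup{(S4)}, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_t$ be the number of nodes activated by round $t$, with $I_t=0$ for $t<0$.
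By (F1), $\E I_t\le(1+p+\delta)^t$. Since $\delta\tau=O(1)$ and $b$ is large,
\[
\E I_{\tau-W}=O\bigl(n(1+p_0)^{-W}\bigr)=O(n/L^{16}).
\]
Markov's inequality gives (E1).

Next we show that $I_{\tau+W}\ge|\cS|/L$ with probability $1-o(1)$. Call a round
$t+1\le\tau+W$ \emph{open} if $I_t<|\cS|/L$ and
$I_{\min\{t,\tau-W\}}\le n/L^{15}$. This is determined before the round begins.
A spreader can be informed without being activated only if its block, or one of
its block's guards, was chosen in (S2) or (S3). Up to the end of an open round,
at most $n/L^{15}$ nodes have reached these instructions. So at most
$2L^5\cdot n/L^{15}\le|\cS|/L$ spreaders are informed but not activated.
Throughout an open round, at most $3|\cS|/L$ spreaders are therefore informed.
Each call (S1) in such a round succeeds with conditional probability at least
$p-\delta-3/L\ge p-4\delta$. The number of these calls in round $t+1$ is
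$a_t=I_t-I_{t-W}$.

In the first $W/2$ rounds we have $a_t=I_t$. In an open round, the expected
fraction of successful calls is at least $p_0/2$. Hence this fraction is at least
$p_0/4$ with probability at least $p_0/4$. By the Chernoff bound, with
probability $1-o(1)$ one of the first $W/2$ rounds is not open, or
\begin{equation}
\label{eq:start}
I_{W/2}\ge(1+p_0/4)^{p_0W/16}\ge L^4 .
\end{equation}
Moreover, an open round with $a_t\ge L^4/2$ satisfies
\begin{equation}
\label{eq:step}
I_{t+1}\ge I_t+(p-5\delta)a_t
\end{equation}
except with probability $e^{-\delta^2L^4}\le e^{-\log^2n}$. As
$\tau+W=O(\log n)$, with probability $1-o(1)$ this holds in all such rounds.

Assume these events and (E1), and suppose that $I_{\tau+W}<|\cS|/L$. Then all
rounds up to $\tau+W$ are open. We claim that $I_{t+1}\ge(1+p-6\delta)I_t$ for
$W/2\le t<\tau+W$. By \eqref{eq:start} and \eqref{eq:step}, it suffices to check
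that $a_t\ge(1-\delta)I_t$. For $t<W$ we have $a_t=I_t$. For $t\ge W$, induction
gives
\[
I_t\ge(1+p_0/2)^{W/2}I_{t-W/2}\ge L\,I_{t-W},
\]
which suffices because $1/L\le\delta$. The claim yields
$I_{\tau+W}\ge L^4(1+p-6\delta)^\tau=\Omega(L^4n)$, a contradiction.

Finally, draw in advance the choices that the $j$-th activated node makes in
(S2)--(S4), for all $j$. The first $|\cS|/L=mL^4$ choices miss a given block,
guard or reserve node with probability at most
$(1-1/(mL^2))^{mL^4}\le e^{-L^2}$. A union bound gives (E2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:regular}, we may fix a regular $F$. We consider executions
satisfying (E1) and (E2), and follow them through three phases. Call a block
\emph{troubled} if it is bad or if an early node chooses one of its guards in
(S3). There are at most $2n/L^{15}$ troubled blocks.

The first phase ends with round $\tau+5W$. Consider a block that is not troubled.
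Nodes that are not early execute (S3) only after this phase, so no rescue of the
block starts during it. By (E2), the block has a captain by round $\tau+4W+D$.
Its workers, flags and guards receive no calls in this phase other than those of
Algorithm~\ref{alg:captain}. As the block is good, (C1) empties all lists, nobody
complains, and (C3) certifies the block. Then (C4) informs all working guards by
round $\tau+4W+7D\le\tau+5W$, and later calls do not affect them. Consequently,
\begin{equation}
\label{eq:troubled}
\text{in the whole execution, only troubled blocks have complaints or rescues.}
\end{equation}

The second phase ends with round $\tau+8W$. Until then, only early nodes execute
(S4). By \eqref{eq:troubled}, the number of informed reserve nodes stays below
\[
\frac{n}{L^{15}}+\frac{2n}{L^{15}}\cdot L^2\cdot2L^7=O(n/L^6)=o(|\cR|).
\]
By (F2), at least a $p_0/4$ fraction of $\cR$ is thus \emph{available}, that is,
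working and uninformed, at every moment up to round $\tau+8W$.

Fix a node $u$ in the body of some block. By (E2), all working guards of this
block are informed by round $\tau+7W$. If one of them is informed in (C4), then
$u$ has been called by Fact~\ref{fact:cert}. Otherwise all of them start rescues,
and these end by round $\tau+7W+D+1\le\tau+8W$.

The rescues compete for the reserve, so we use a coupling. For each working guard
$g$ of the block and each $1\le j\le D$, let $\xi_{g,j}$ be an independent
uniform number in $(0,1]$. Suppose the holder of $u$ calls a reserve node in the
$j$-th round of the rescue of $g$. We then order $\cR$ with the currently
available nodes first, and let it call node number
$\lceil\xi_{g,j}|\cR|\rceil$. This does not change the distribution of the
execution. Under (E1) and (E2), such a call made by round $\tau+8W$ succeeds
whenever $\xi_{g,j}\le p_0/4$, and $7K+1$ successes reduce the list to $u$ alone.

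Since $Dp_0/4\ge25K$, a given $g$ has at least $7K+1$ indices $j$ with
$\xi_{g,j}\le p_0/4$ with probability at least $1/2$. These events are
independent for different $g$. The probability that (E1) and (E2) hold and $u$ is
not called by round $\tau+8W$ is therefore at most
$2^{-p_0L^2/2}=n^{-\omega(1)}$. We take a union bound over $u$.

In the third phase, the remaining reserve nodes are called. By (E2), this is
completed by round $\tau+10W=\log_{1+p}n+O(K)$. Now all working nodes are
informed.

We turn to the number of calls. Instructions (C1), (C3) and (C4) together call
each node at most once. Activated nodes make at most
$(|\cS|+1)(W+D+2)=O(nK/L^2)$ calls. By \eqref{eq:troubled}, complaints and
rescues account for at most
\[
\frac{2n}{L^{15}}\,(L^2+1)\cdot2L^7(D+1)=O(nK/L^6)
\]
calls. The total is $n+O(nK/L^2)\le n+n/L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adv}]
Fix $F$. Under independent crashes with $q=|F|/(n-1)$, the most likely number of
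crashes is $|F|$, so this number occurs with probability at least $1/n$.
Conditioning on it in Lemma~\ref{lem:regular}, we see that a uniformly random
permutation maps $F$ to a non-regular set with probability $n^{-\omega(1)}$.
Among $n^2$ independent permutations, $n$ or more do so with probability at most
$2^{-n}$. There are at most $2^{n-1}$ sets $F$. Hence some table makes every
admissible $F$ regular with probability at least $1-1/n$. The proof of
Theorem~\ref{thm:upper} used no other property of $F$.
\end{proof}

\subsubsection{Lower Bound}

A \emph{protocol} is now any rule by which an informed node chooses its next call
and header. The choice may depend on $n$, $p$, the node's label, the round
number, the header it received, the answers it obtained, and a random string that
is shared by all nodes and independent of $F$. Headers may be arbitrarily long,
so they can contain everything the caller knows. For $p<1$, put
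\[
\lambda=\frac{\log n}{\log(1/q)},\qquad\text{so that}\qquad q^\lambda=1/n .
\]
We have $\lambda=O(\log n)$, and $\log\lambda=\log\log n+O(1)$ if $p$ is
constant.

\begin{theorem}
\label{thm:lower}
Let $p=p(n)\in[p_0,1)$. Every protocol satisfies the following.
\begin{enumerate}
\item[\textup{(a)}] Let $0<\eps<1/2$ be constant and let $\lambda\to\infty$. With
probability $1-o(1)$, some working node is uninformed after
$\log_{1+p}n+(\frac12-\eps)\log\lambda$ rounds.
\item[\textup{(b)}] Let $p$ be constant, $c=1/(80\log(16/q))$ and
$\log\log n\le K\le\log n$. The probability that all working nodes are informed
within $\log_{1+p}n+cK$ rounds and that at most $n+n/2^K$ calls are made is
$o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Our estimates are uniform in the random string, so we fix it. Let $h\to\infty$ be
an integer, to be chosen separately for (a) and (b), and put
\[
k=h+\lceil\sqrt h\,\rceil,\qquad M=4^k,\qquad
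T=\lfloor\log_{1+p}n\rfloor+h,\qquad t_0=T-k .
\]
Both choices will satisfy $M\le n^{1/20}$. We show that in the last $k$ rounds
most nodes can be reached from only few of the previously informed nodes, and
that each of these is stopped by $k$ crashes.

\emph{The first $t_0$ rounds.} Conditional on any history, the nodes other than
$0$ that have not been called work independently with probability $p$. As
in~\cite{GG17}, the expected number of nodes informed by round $t$ is therefore
at most $(1+p)^t$. Let $V_0$ be the set of nodes informed by round $t_0$, and $U$
the set of nodes other than $0$ not called by then. The expected number of calls
up to round $t_0$ is at most $(1+p)^{t_0}/p$. Hence
\[
\E\bigl[n-|U|+k|V_0|\bigr]\le1+(1/p+k)(1+p)^{-\sqrt h}\,n=o(n).
\]
With probability $1-o(1)$ we thus have
\begin{equation}
\label{eq:few}
n-|U|+k|V_0|\le n/8 .
\end{equation}
We condition on a history of the first $t_0$ rounds satisfying \eqref{eq:few}.

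\emph{Families.} The \emph{family} of $w\in V_0$ consists of $w$ and,
recursively, of all nodes informed by its members in rounds $t_0+1,\dots,T$.
Follow the chain of members leading from $w$ to a given member. In a round in
which the current node of the chain makes a call, there are four possibilities:
the answer is \acrashed; it is \aold; it is \anew\ and the chain stays with the
caller; or it is \anew\ and the chain moves to the addressee. These data
determine the member and all it knows, because calls to informed nodes have no
effect. Over all conceivable answers, the family thus has at most $4^j$ possible
addressees in round $t_0+j+1$.

Let $P(w)$ be the set of nodes of $U$ that are possible addressees of the family
in one of the $k$ rounds. Then $|P(w)|<M$. For $u\in U$, let
$N(u)=\{w\in V_0:u\in P(w)\}$, so that $\sum_u|N(u)|\le M|V_0|$. Call $u\in U$
\emph{heavy} if $|N(u)|>\sqrt n$, and \emph{light} otherwise. There are at most
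$M\sqrt n$ heavy nodes. We also condition on which of them work. The light nodes
still work independently with probability $p$.

\emph{Solo runs.} The \emph{solo run} of $w$ is the following fictitious
execution of its family alone in rounds $t_0+1,\dots,T$. Crashed nodes give the
answer \acrashed. A working light node answers \anew\ to the first call of the
family and \aold\ afterwards. All other working nodes answer \aold. Let $X_w$ be
the set of light nodes called in this run. Then $X_w\subseteq P(w)$, and changing
the status of light nodes outside $X_w$ does not change the run.

Let $Z_w$ be the value of $X_w$ when all light nodes are crashed. In that run $w$
informs nobody, so $|Z_w|\le k$. Whenever all nodes of $Z_w$ are crashed, we have
$X_w=Z_w$.

In the real execution, call $w$ \emph{lucky} if its family informs a heavy node,
and \emph{wasteful} if its family calls a light node that another family has
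called before. At most $M\sqrt n$ nodes are lucky. If $w$ is neither lucky nor
wasteful, then by induction over the calls its family behaves exactly as in the
solo run.

\emph{Candidates.} A node $u\in U$ is a \emph{candidate} if $|N(u)|\le M$ and $u$
lies in no $Z_w$. Candidates are light. At most $|V_0|\le n/8$ nodes have
$|N(u)|>M$, so by \eqref{eq:few} there are at least $n/2$ candidates. For a
candidate $u$, let $Q(u)$ consist of $u$ and the light nodes of
$\bigcup_{w\in N(u)}P(w)$. Then $|Q(u)|\le M^2$, and each light node lies in
$Q(u)$ for at most $M\sqrt n$ candidates $u$.

Suppose that for each candidate $u$ we are given an event $A_u$ that depends only
on the status of the nodes in $Q(u)$, with $\Pr(A_u)\ge\rho\ge n^{-1/10}$. Let
$Y$ count the events that occur. Each is independent of all but at most
$M^3\sqrt n$ of them, so $\operatorname{Var}Y\le M^3\sqrt n\,\E Y$. Since
$\E Y\ge\rho n/2$, Chebyshev's inequality gives
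\[
\Pr(Y<\rho n/4)\le\frac{8M^3}{\rho\sqrt n}=o(1).
\]
At most $M^2\sqrt n=o(\rho n)$ candidates $u$ have a lucky node in $N(u)$. Thus,
with probability $1-o(1)$,
\begin{equation}
\label{eq:many}
\text{for at least $\rho n/5$ candidates $u$, $A_u$ occurs and no node of $N(u)$
is lucky.}
\end{equation}

\emph{Part (a).} Take $h=\lceil(\frac12-\eps)\log\lambda\rceil$. Then
$kM=\lambda^{1-2\eps+o(1)}=o(\lambda)$, and in particular $M\le n^{1/20}$. Let
$A_u$ be the event that $u$ works and all nodes of $\bigcup_{w\in N(u)}Z_w$ are
crashed. Its probability is at least $\rho=pq^{kM}=n^{-o(1)}$. Take $u$ as in
\eqref{eq:many}. As no $w\in N(u)$ is lucky, each of them receives, call by call,
the answers of the solo run defining $Z_w$. So its family does not call $u$. No
other family can call $u$. Hence $u$ works and is uninformed after round $T$.

\emph{Part (b).} Take $h=\lceil cK\rceil$, so that $k\le2cK$ for large $n$. Let
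$A_u$ be the event that $u$ works and at least one of the following holds:
\begin{enumerate}
\item[(i)] $u\notin X_w$ for all $w\in N(u)$;
\item[(ii)] $X_w\cap X_{w'}\ne\emptyset$ for two distinct $w,w'\in N(u)$.
\end{enumerate}
For $w\in N(u)$, let $B_w$ be the event that $u$ works, $A_u$ fails, and
$u\in X_w$. If $u$ works, then $A_u$ or one of the $B_w$ occurs.

Given an assignment $x$ of a status to each light node, let $x'$ arise from $x$
by crashing all of $Z_w$. We claim that $x\in B_w$ implies $x'\in A_u$. In $x'$
the node $u$ still works, and $X_w(x')=Z_w$ does not contain $u$. If
$X_{w'}(x')$ meets $Z_w$ for some $w'\in N(u)\setminus\{w\}$, then (ii) holds.
Otherwise none of these solo runs calls a node whose status was changed, and so
$X_{w'}(x')=X_{w'}(x)$. This set is disjoint from $X_w(x)$, since (ii) fails for
$x$. It therefore does not contain $u$, and (i) holds. This proves the claim.

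The distribution of $x'$ is that of $x$ conditional on $Z_w$ being crashed. So
the claim gives $\Pr(A_u)\ge q^k\Pr(B_w)$. Summing over $w\in N(u)$ yields
$p\le(1+Mq^{-k})\Pr(A_u)$, and we may take $\rho=pq^k/(2M)$. By the choice of
$c$,
\[
\frac{\rho}{5M}=\frac p{10}\Bigl(\frac q{16}\Bigr)^k
\ge\frac p{10}\,2^{-K/40}\ge2^{-K/20}\ge n^{-1/20}.
\]
In particular, $M\le n^{1/20}$ and $\rho\ge n^{-1/10}$, as required.

Suppose that \eqref{eq:many} holds and that all working nodes are informed by
round $T$. For each $u$ in \eqref{eq:many}, some $w\in N(u)$ is wasteful.
Otherwise all these families follow their solo runs, so that (i) leaves $u$
uninformed and (ii) makes one of them wasteful after all. Each $w$ lies in fewer
than $M$ sets $N(u)$. Hence there are at least $\rho n/(5M)\ge n2^{-K/20}$
wasteful nodes, and at least as many calls to previously called nodes.

Finally, without any conditioning, the probability that more than $\sqrt n$ nodes
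other than $0$ are not called by round $T$ and that all of them are crashed is at
most $q^{\sqrt n}$. So, up to an event of probability $o(1)$, informing all
working nodes by round $T$ takes at least
\[
(n-1-\sqrt n)+n2^{-K/20}>n+n2^{-K}
\]
calls.
\end{proof}

Together, the two theorems settle the trade-off for all numbers of calls.

\begin{corollary}
\label{cor:tight}
Fix $0<p<1$, and let $K\le\log n$ be real. The least number of rounds in which a
protocol can, with probability at least $1/2$, inform all working nodes using at
most $n+n/2^K$ calls is
\[
\log_{1+p}n+\Theta(\max\{K,\log\log n\}),
\]
where the implicit constants depend only on $p$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, let
$K'=\lceil\max\{K,\log\log n\}\rceil$. If $K'\le\frac1{20}\log n$, apply
Theorem~\ref{thm:upper} with $K'$. Otherwise use list splitting, which makes
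$n-1$ calls and takes $O(\log n)=O(K')$ rounds with probability
$1-o(1)$~\cite{DDMM16}.
\end{proof}

\subsubsection{Rare Crashes}

The order $\log\lambda$ in Theorem~\ref{thm:lower}(a) is correct for all crash
probabilities. The additive term thus decreases from $\log\log n$ for constant
$q$ to a constant for $q=n^{-\Omega(1)}$.

\begin{theorem}
\label{thm:rare}
Let $p=p(n)\in[p_0,1)$ be known to the nodes. With probability $1-o(1)$, all
working nodes can be informed with $n+o(n)$ calls in
$\log_{1+p}n+O(\log\lambda)$ rounds if $\lambda\to\infty$, and in $\log n+O(1)$
rounds if $\lambda=O(1)$.
\end{theorem}

\begin{proof}
If $\lambda=O(1)$, run \Split\ on all nodes, without companions and with one
round per step. A node is still in a list after $\lceil\log n\rceil+j$ steps only
if at least $j$ of the calls made by its holders went to crashed nodes. For a
constant $j\ge2\lambda$, this has probability at most
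$((\lceil\log n\rceil+j)q)^j=o(1/n)$. If $\lambda\ge\sqrt{\log n}$, apply
Theorem~\ref{thm:upper} with $K=\lceil\log\log n\rceil$.

Now let $\lambda\to\infty$ and $\lambda<\sqrt{\log n}$. Take
$K=\lceil\log\lambda\rceil$. Every fixed power of $\log n$, and hence of $L$, is
then $q^{-o(1)}$. Also $q^{\Omega(L^2)}=n^{-\omega(1)}$, since
$L^2/\lambda\to\infty$.

We make two changes to the guarded protocol. First, we replace (S1) by fixed
binomial trees, which ignore crashes. The starting node activates the spreaders
of the first block along one such tree. Then, for each $i$, the $i$-th spreader
of the first block activates the $i$-th spreaders of all other blocks along
another. This ends by round $t=5K+1+\lceil\log m\rceil\le\log n$. Second, all
activated spreaders execute (S2)--(S4) with this common value of $t$ and within
their own block. Each guard and each reserve node is assigned to $L^3$ of the
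block's spreaders. Now all captains finish before (S3), and all rescues finish
before (S4).

With probability $1-o(1)$, the first block contains no crash. Given this, the
spreaders of any one block lie in disjoint trees, and each fails to be activated
independently with probability at most $q\log n\le q^{1/2}$. A given guard or
reserve node is thus chosen by no activated spreader with probability at most
$q^{L^3/2}$. At least half of the guards of a given block are crashed with
probability at most $(4q)^{L^2/2}$. By union bounds and Markov's inequality, with
probability $1-o(1)$ all blocks, guards and reserve nodes are chosen, every block
has at least $L^2/2$ working guards, and $|F|\le q^{3/4}n$.

Assume these events. A block without crashes is good. As in the first phase of
the proof of Theorem~\ref{thm:upper}, it has no complaint and no rescue. Before
(S4), at most $q^{3/4}n(1+2L^9)\le q^{1/2}|\cR|$ reserve nodes are therefore
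unavailable. In the coupling of the second phase, a rescue now reaches a given
body node $u$ whenever $\xi_{g,j}\le1-q^{1/2}$ for all $j\le7K+1$. This fails
with probability at most $(7K+1)q^{1/2}\le q^{1/3}$, independently for different
guards. By Fact~\ref{fact:cert}, $u$ is thus missed with probability at most
$q^{L^2/6}=n^{-\omega(1)}$.

So with probability $1-o(1)$, all working nodes are informed by round
$t+9W\le\log_{1+p}n+O(\log\lambda)$. Counting as before, the number of calls is
at most $n+O(nK/L^2)+O(q^{3/4}nL^9K)=n+o(n)$.
\end{proof}

\end{document}
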